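# Multiscale Thresholding for Deconvolution with Small Divisors: Minimax Rates for Boxcar and Motion Blur

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic deconvolution in white noise when the Fourier coefficients of the blur contain small divisors. The main examples are the boxcar of irrational width and linear motion blur in any dimension. For badly approximable blur we determine the exact order of the minimax $L^r$-risk, $1\le r\le\infty$, over all Besov balls $B^s_{p,q}$ with $s>d(1/p-1/r)_+$. The same exponents hold for almost every blur. The estimator thresholds the data on Bohr sets of frequencies, with critical values calibrated to the size of each set. We also find the price of adaptation, in mean and in probability. Term-by-term wavelet thresholding, the standard method for this problem, turns out to be suboptimal by a power of the noise level for spatially inhomogeneous signals.

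## 1. Introduction

The data in this paper come from the periodic white noise model
$$
dY(x)=Kf(x)\,dx+\varepsilon\,dW(x),\qquad x\in\mathbb T^d=(\mathbb R/\mathbb Z)^d,
$$
where $K$ is a known convolution operator and $f$ is an unknown real function. In terms of Fourier coefficients,
$$
y_k=\lambda_kf_k+\varepsilon z_k,\qquad k\in\mathbb Z^d. \tag{1}
$$
Our aim is to find how well $f$ can be estimated as $\varepsilon\to0$.

If $|\lambda_k|$ decays like a power of $|k|$, thresholding of wavelet coefficients is nearly optimal over the Besov scale (Donoho [5]). One of the simplest blurs is not of this type. Averaging along a segment with direction vector $\alpha\in\mathbb R^d$ gives
$$
Kf(x)=\int_{-1/2}^{1/2}f(x-t\alpha)\,dt,\qquad \lambda_k=\frac{\sin(\pi k\cdot\alpha)}{\pi k\cdot\alpha}. \tag{2}
$$
This is the boxcar for $d=1$ and linear motion blur for $d\ge2$. The coefficient $\lambda_k$ is exceptionally small whenever $k\cdot\alpha$ is close to a nonzero integer. The attainable accuracy therefore depends on the arithmetic of $\alpha$.

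### 1.1. Example: The boxcar on the circle

Let $d=1$, and let $\alpha$ be badly approximable, for instance a quadratic irrational. Johnstone and Raimondo [11] proved that the minimax $L^2$-error over a Sobolev ball of order $s$ is of order $\varepsilon^{s/(s+2)}$. This is the rate of a regular problem with degree of ill-posedness $3/2$.

Johnstone, Kerkyacharian, Picard and Raimondo [10] analysed the wavelet estimator WaveD over Besov balls $B^s_{p,q}$ under $L^r$-loss, $1<r<\infty$. For $p\le r$ they obtained, up to logarithms, the rate $\varepsilon^b$ with
$$
b=\min\Big\{\frac s{s+2},\ \frac{s-1/p+1/r}{s+2-1/p}\Big\}. \tag{3}
$$
This again corresponds to degree $3/2$. The argument of [11] shows that the first exponent cannot be improved. To our knowledge it has remained open whether the second one is sharp, and which logarithms are needed.

The second exponent is not sharp. For $p\le r$ and $s>1/p$, our results give the minimax exponent
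$$
\min\Big\{\frac s{s+2},\ \frac{s-1/p+1/r}{s+3/2-1/p}\Big\}. \tag{4}
$$
The elbow moves from $s=2(r/p-1)$ to $s=4(r-p)/(p(r+2))$. For all $s<2(r/p-1)$ the exponent (4) is strictly larger than (3), and no term-by-term rule in the Meyer basis can improve on (3).

Consider, for instance, functions of bounded variation under $L^2$-loss. Up to logarithms the minimax rate is $\varepsilon^{1/3}$, whereas such rules cannot do better than $\varepsilon^{1/4}$.

The logarithms are unusual as well. Over Hölder balls the sup-norm rate is $\varepsilon^{s/(s+2)}$, with no logarithm. Yet adaptation to $s$ costs a logarithm even under $L^2$-loss.

### 1.2. Small divisors and multiscale analysis

Stay with the example. Among the frequencies $|k|\le2^j$, about $2^i$ have $k\alpha$ within $2^{i-j}$ of an integer. Such a set is called a Bohr set. After division by $\lambda_k$, most of the noise at level $j$ sits in the few frequencies with small $i$. Every wavelet coefficient at that level inherits this noise, although a localized feature of $f$ has only a fraction $2^{i-j}$ of its energy there.

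We therefore use two scale parameters, $j$ and $i$. Two facts make this effective.

First, a smooth cutoff to a Bohr set is an average over the translations $x\mapsto x+n\alpha$. It is bounded on every $L^p$, so it preserves the information contained in a Besov norm.

Second, the supremum of the noise in a block exceeds its standard deviation by a factor of order at most $\sqrt{i+1}$, however large $j$ is. Each block can thus have its own critical value, and the noisiest blocks receive the smallest multiples of their standard deviation.

### 1.3. Comparison with related work and applications

Besides [10, 11], the closest work is by Kerkyacharian, Picard and Raimondo [13], who extend the WaveD bounds to almost all widths. Kulik, Sapatinas and Wishart [14] give $L^r$ upper bounds under dependent noise, and Donoho and Raimondo [7] give an algorithm for images. De Canditiis and Pensky [4] and Pensky and Sapatinas [17] improve the rates by observing several channels. Our improvement uses a single channel. Applications to LIDAR and to photographic motion blur are described in [10, 11].

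Several ingredients have predecessors. Kalifa and Mallat [12] refine the frequency partition near a zero of the multiplier, and Neelamani, Choi and Baraniuk [16] combine Fourier and wavelet shrinkage. Smoothed Bohr sets are a standard tool in additive combinatorics [20]. Scale-dependent critical values are due to Dümbgen and Spokoiny [8]. Schmidt-Hieber, Munk and Dümbgen [18] applied them to deconvolved local averages for regularly decaying multipliers.

Our lower bounds use the second moment method [9]. The single-frequency alternative comes from [11], and the hidden spike is familiar from the sparse case of direct estimation [6]. The arguments on adaptation follow Lepski [15], Brown and Low [2] and Spokoiny [19].

Section 2 introduces the assumptions and the multiscale statistic. Section 3 gives the minimax rates. Section 4 treats adaptation and wavelet thresholding, and Section 5 lists what remains open. The proofs are in Appendices A and B.

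*Notation.* We write $e_k(x)=e^{2\pi\mathrm i k\cdot x}$, $\|t\|_{\mathbb T}=\operatorname{dist}(t,\mathbb Z)$ and $\ell=\log(1/\varepsilon)$. The norm of $L^p(\mathbb T^d)$ is $\|\cdot\|_p$, and $r'$ is the exponent conjugate to $r$. For a multiplier $\pi$ put $\pi[f]=\sum_k\pi(k)f_ke_k$. The spectrum of $f$ is $\{k:f_k\ne0\}$. Constants in $\lesssim$ and $\asymp$ do not depend on $\varepsilon$, $f$ or the scale indices, and $\varepsilon$ is always sufficiently small.

Fix a smooth even function $\chi:\mathbb R\to[0,1]$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. Put $\Phi_j(k)=\chi(2^{-j}|k|)$ for $j\ge0$, $\Phi_{-1}=0$ and $\varphi_j=\Phi_j-\Phi_{j-1}$. The Besov ball $B^s_{p,q}$ consists of the real $f$ with
$$
\Big(\sum_{j\ge0}\big(2^{js}\|\varphi_j[f]\|_p\big)^q\Big)^{1/q}\le1,
$$
with a supremum in place of the sum if $q=\infty$.

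## 2. A general multiscale statistic

We use only the size of $\lambda_k$, not the formula (2).

**Assumption 1** (Multiplier). We have $\lambda_0\ne0$ and $\lambda_{-k}=\overline{\lambda_k}$. There are $\alpha\in\mathbb R^d$, $\nu\ge0$ and $\kappa>1/2$ such that
$$
|\lambda_k|\gtrsim|k|^{-\nu}\|k\cdot\alpha\|_{\mathbb T}^{\kappa}\qquad\text{for all }k\ne0.
$$
The reverse inequality holds for all $k\neq0$ in some nonempty open cone $\Gamma\subset\mathbb R^d$.

**Assumption 2** (Diophantine condition). For some $\omega\ge d$, we have $\|k\cdot\alpha\|_{\mathbb T}\gtrsim|k|^{-\omega}$ for all $k\ne0$.

The vector $\alpha$ is *badly approximable* if $\omega=d$ is admissible, and in that case we take $\omega=d$. By the Borel–Cantelli lemma, almost every $\alpha$ satisfies Assumption 2 for all $\omega>d$. Throughout we put $\gamma=\kappa\omega$, so that $\gamma>d/2$.

**Example 1.** The blur (2) satisfies Assumption 1 with $\nu=\kappa=1$ and $\Gamma=\{x:x\cdot\alpha>|x||\alpha|/2\}$. Its $n$-th power, a B-spline blur, has $\nu=\kappa=n$.

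**Example 2.** The operator $Kf=f(\cdot+\alpha)-f+\int f$ has $\nu=0$ and $\kappa=1$. Model (1) is then the cohomological equation of a rotation with a noisy right-hand side.

Put $H_0=1$ and $H_m(k)=\chi(2^{m\omega}\|k\cdot\alpha\|_{\mathbb T})$ for $m\ge1$. Define
$$
\pi_{j,0}=\varphi_jH_j,\qquad \pi_{j,i}=\varphi_j\,(H_{j-i}-H_{j-i+1}),\quad1\le i\le j.
$$
These multipliers are even and nonnegative, and $\sum_{i=0}^j\pi_{j,i}=\varphi_j$. The support of $\pi_{j,i}$ lies in the Bohr set
$$
\Lambda_{j,i}=\{k\in\mathbb Z^d:|k|\le2^j,\ \|k\cdot\alpha\|_{\mathbb T}\le2^{-(j-i)\omega}\}.
$$
The component $f_{j,i}=\pi_{j,i}[f]$ has the unbiased estimator
$$
Y_{j,i}=\sum_k\pi_{j,i}(k)\frac{y_k}{\lambda_k}e_k=f_{j,i}+Z_{j,i}.
$$
Here $Z_{j,i}$ is a real stationary Gaussian field that does not depend on $f$. Its standard deviation is at most a multiple of
$$
\tau_{j,i}=\varepsilon\,2^{j(\nu+\gamma)-i(\gamma-d/2)}.
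$$

**Theorem 1.** *Under Assumptions 1 and 2 there is a constant $A$ such that, for all $0\le i\le j$ and $u\ge i+1$,*
$$
\mathbb E\|Z_{j,i}\|_\infty^u\le e^{-u}\big(A\tau_{j,i}\sqrt u\,\big)^u. \tag{5}
$$
*Consequently, for every $u\ge1$,*
$$
\mathbb P\Big(\sup_{0\le i\le j}\Big\{\frac{\|Y_{j,i}-f_{j,i}\|_\infty^2}{A^2\tau_{j,i}^2}-i-2\log(j+1)\Big\}>u\Big)\le3e^{-u}. \tag{6}
$$

The penalty in (6) is linear in $i$ but only logarithmic in $j$.

## 3. Minimax rates

Fix $1\le p,q,r\le\infty$ and $1\le v<\infty$. Put $\sigma=d(1/p-1/r)_+$ and let $s>\sigma$. The minimax risk is
$$
R_\varepsilon=\inf_{\hat f}\ \sup_{f\in B^s_{p,q}}\big(\mathbb E_f\|\hat f-f\|_r^v\big)^{1/v}.
$$
Define
$$
S=s+\nu+\gamma,\qquad D=\gamma+\frac dp-\frac d2,\qquad\rho=\frac sS,\qquad\theta=\frac\sigma D.
$$
We call the parameters *resonant* if $\theta<\rho$, *critical* if $\theta=\rho$, and *sparse* if $\theta>\rho$. In the last two cases $p<r$, and $S>D$ because $s>\sigma$. There we put
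$$
\rho'=\frac{s-\sigma}{S-D}=\frac{s-d/p+d/r}{s+\nu+d/2-d/p}.
$$
Then $\rho'<\rho$ in the sparse case and $\rho'=\rho$ in the critical case. Let
$$
\psi_\varepsilon=\begin{cases}
\varepsilon^{\rho},&\text{resonant},\\[2pt]
(\varepsilon\sqrt\ell)^{\rho'},&\text{sparse},\\[2pt]
(\varepsilon\sqrt\ell)^{\rho}\,\ell^{(1/r-(1-\rho)/q)_+},&\text{critical, }r<\infty,\\[2pt]
\varepsilon^{\rho}\,\ell^{1-(1-\rho)/q},&\text{critical, }r=\infty.
\end{cases}
$$

**Theorem 2.** *Under Assumptions 1 and 2, $R_\varepsilon\lesssim\psi_\varepsilon$. If $\alpha$ is badly approximable, or if the parameters are sparse, then*
$$
R_\varepsilon\asymp\psi_\varepsilon.
$$

The sparse exponent $\rho'$ does not involve $\gamma$, so the small divisors cost nothing in that case. For badly approximable motion blur in dimension $d$,
$$
\rho=\frac{s}{s+d+1},\qquad\rho'=\frac{s-d/p+d/r}{s+1+d/2-d/p},
$$
which gives (4) when $d=1$.

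For the boxcar with $s=p=1$ and $r=2$, the parameters are critical. The space of functions of bounded variation lies between the Besov spaces with $q=1$ and $q=\infty$. The minimax rate over its unit ball therefore lies between $\varepsilon^{1/3}\ell^{1/6}$ and $\varepsilon^{1/3}\ell^{2/3}$.

We now describe the estimator. Let $\operatorname{soft}(y,T)=\operatorname{sign}(y)(|y|-T)_+$. Given weights $w_j\ge0$ with $\sum_je^{-w_j}<\infty$, set
$$
\hat f(x)=\sum_{0\le i\le j}\operatorname{soft}\big(Y_{j,i}(x),T_{j,i}\big),\qquad T_{j,i}=A\tau_{j,i}\sqrt{1+i+w_j}. \tag{7}
$$
We will use the weights
$$
w_j^{(n)}=v\big(1+(\nu+\gamma+1)|j-n|\big),\qquad n=0,1,2,\dots
$$
The rate $\psi_\varepsilon$ is attained with $2^{nS}\asymp1/\varepsilon$ in the resonant case, and with $n=0$ in the sparse case and in the critical case with $r<\infty$. The remaining case is handled by a linear estimator built from the same blocks.

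**Corollary 1.** *Under Assumptions 1 and 2, let $\omega_0$ be the infimum of the admissible $\omega$. Define the three cases and the exponents with $\gamma=\kappa\omega_0$.*

(i) *In the sparse case, $R_\varepsilon\asymp(\varepsilon\sqrt\ell)^{\rho'}$.*

(ii) *In the other two cases, $R_\varepsilon\le\varepsilon^{\rho+o(1)}$. If $\omega_0=d$, which holds for almost every $\alpha$, then $R_\varepsilon=\varepsilon^{\rho+o(1)}$. If $d=1$, this equality holds along a sequence $\varepsilon\to0$ for every $\omega_0$.*

## 4. Theoretical properties of the method

### 4.1. Adaptation

Define $\psi_\varepsilon(w)=(\varepsilon\sqrt w)^\rho$ in the resonant case, and $\psi_\varepsilon(w)=\psi_\varepsilon$ otherwise. The two estimators in the next theorem do not depend on $s,p,q,r$.

**Theorem 3.** *Let Assumptions 1 and 2 hold, and exclude the critical case with $r=\infty$.*

(i) *The estimator (7) with weights $w_j^{(0)}$ satisfies*
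$$
\sup_{f\in B^s_{p,q}}\big(\mathbb E_f\|\hat f-f\|_r^v\big)^{1/v}\lesssim\psi_\varepsilon(\ell).
$$

(ii) *Fix $u\ge1$ and take $w_j=u-1+2\log(j+1)$. For a constant $C$ that may depend on $u$,*
$$
\sup_{f\in B^s_{p,q}}\mathbb P_f\big(\|\hat f-f\|_r>C\psi_\varepsilon(\log\ell)\big)\le3e^{-u}.
$$

Both losses in the resonant case are unavoidable. We write $\rho(s)$ to show the dependence of $\rho$ on $s$.

**Theorem 4.** *Let Assumption 1 hold with $\alpha$ badly approximable, and fix $p,q,r$.*

(i) *Let $s$ be resonant. If an estimator satisfies $\mathbb E_0\|\hat f\|_r\lesssim\varepsilon^b$ for some $b>\rho(s)$, then*
$$
\sup_{f\in B^s_{p,q}}\mathbb E_f\|\hat f-f\|_r\gtrsim(\varepsilon\sqrt\ell)^{\rho(s)}.
$$

(ii) *Let $s_1<s_2$ be resonant. There is $c_1>0$ such that*
$$
\liminf_{\varepsilon\to0}\ \inf_{\hat f}\ \sup_{s_1\le s\le s_2}\ \sup_{f\in B^s_{p,q}}\mathbb P_f\Big(\|\hat f-f\|_r\ge c_1\big(\varepsilon\sqrt{\log\ell}\,\big)^{\rho(s)}\Big)\ge\frac12.
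$$

The hypothesis of (i) holds for any estimator that is minimax up to logarithms over some smoother ball. In the resonant case there are thus three distinct optimal rates. They are $\varepsilon^\rho$ for known smoothness, $(\varepsilon\sqrt{\log\ell})^\rho$ for adaptation in probability, and $(\varepsilon\sqrt\ell)^\rho$ for adaptation in mean.

### 4.2. Comparison with wavelet thresholding

Consider the periodized Meyer basis, with tensor products if $d\ge2$. The empirical coefficient of a basis function $\Psi$ is $\sum_k\overline{\Psi_k}\,y_k/\lambda_k$. Call an estimator *term-by-term* if each of its coefficients depends on the data only through the corresponding empirical coefficient. This covers hard and soft thresholding with arbitrary deterministic thresholds and cutoff levels, and in particular the estimator analysed in [10].

**Theorem 5.** *Let Assumption 1 hold with $\alpha$ badly approximable, and suppose that $p<r$ and $\rho<1-p/r$. Then every term-by-term estimator satisfies*
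$$
\sup_{f\in B^s_{p,q}}\mathbb E_f\|\hat f-f\|_r\gtrsim\varepsilon^{\rho_W},\qquad\rho_W=\frac{s-\sigma}{S-d/p}.
$$
*The exponent $\rho_W$ is strictly smaller than the exponent of $\varepsilon$ in $\psi_\varepsilon$.*

For the boxcar, the condition reads $s<2(r/p-1)$, and $\rho_W$ is the second exponent in (3).

## 5. Outlook and discussion

The difficulty of a problem with small divisors is not described by a single degree of ill-posedness. For the boxcar, a resonant oscillation is as hard to recover as under degree $3/2$, while a spike is as hard as under degree $1$.

Some questions remain. In the critical case with $r=\infty$ we know the minimax rate, but we do not know whether it can be attained adaptively. For generic $\alpha$, Corollary 1 determines only the exponent outside the sparse case. Theorem 5 says nothing about block thresholding or cycle spinning. Finally, we have not optimized the constant $A$, so a numerical implementation would need its own calibration.

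## Appendix A. Proofs of the main theorems

### Proof of Theorem 1

Let $Z$ be a real centred Gaussian trigonometric polynomial with spectrum in $\Lambda_{j,i}$ and $\operatorname{Var}Z(x)\le\tau^2$ for all $x$. By Lemma B.1(iii), Fubini's theorem and the bound $\mathbb E|N(0,1)|^u\le u^{u/2}$, we have for $u\ge i+1$
$$
(\mathbb E\|Z\|_\infty^u)^{1/u}\le C2^{id/u}(\mathbb E\|Z\|_u^u)^{1/u}\le C2^d\tau\sqrt u. \tag{8}
$$
By Lemma B.1(iv), this applies to $Z_{j,i}$ with $\tau\lesssim\tau_{j,i}$, which proves (5).

Markov's inequality gives $\mathbb P(\|Z_{j,i}\|_\infty>A\tau_{j,i}\sqrt u)\le e^{-u}$. Replace $u$ by $u+i+2\log(j+1)$ and sum over $i$ and $j$. Since $\sum_{i\ge0}e^{-i}\sum_{j\ge0}(j+1)^{-2}<3$, we obtain (6). ∎

### Proof of the upper bound in Theorem 2 and of Theorem 3

If $p\ge r$, the parameters are resonant. We can then choose $\tilde p<\tilde r$ with $\tilde p\le p$ and $\tilde r\ge r$, and with $1/\tilde p-1/\tilde r$ so small that the new parameters are admissible and resonant. This enlarges both the ball and the loss, and it does not change $\rho$. Hence we may assume $p<r$.

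Let $f\in B^s_{p,q}$ and put $c_j=2^{js}\|\varphi_j[f]\|_p$. By Lemma B.1(i) and (iii),
$$
\|f_{j,i}\|_p\lesssim c_j2^{-js},\qquad\|f_{j,i}\|_\infty\lesssim c_j2^{-js+id/p}. \tag{9}
$$
Interpolation gives $\|f_{j,i}\|_r\lesssim c_j2^{-js+i\sigma}$. Hence $f=\sum f_{j,i}$, and the series converges absolutely in $L^r$.

*Step 1: Removing the noise.* If $|z|\le T$, then $\operatorname{soft}(a+z,T)$ lies between $0$ and $a$, and within $2T$ of $a$. Since $\operatorname{soft}(\cdot,T)$ is 1-Lipschitz, it follows for every $z$ that
$$
|\operatorname{soft}(a+z,T)-a|\le\min(|a|,2T)+(|z|-T)_+.
$$
With $g_{j,i}=\min(|f_{j,i}|,2T_{j,i})$ we obtain
$$
\|\hat f-f\|_r\le\Delta+N,\qquad\Delta=\Big\|\sum_{j,i}g_{j,i}\Big\|_r,\quad N=\sum_{j,i}(\|Z_{j,i}\|_\infty-T_{j,i})_+.
$$
By (5) and the Borel–Cantelli lemma, $N$ almost surely has only finitely many nonzero terms. In particular, (7) converges in $L^r$.

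For the weights of Theorem 3(ii), (6) shows that $N=0$ with probability at least $1-3e^{-u}$.

For the weights $w_j^{(n)}$, put $u=1+i+w_j^{(n)}$, so that $u\ge v$. By (5),
$$
\mathbb E(\|Z_{j,i}\|_\infty-T_{j,i})_+^v\le T_{j,i}^{v-u}\,\mathbb E\|Z_{j,i}\|_\infty^u\le T_{j,i}^ve^{-u}.
$$
Minkowski's inequality then gives
$$
(\mathbb EN^v)^{1/v}\le\sum_{j,i}T_{j,i}\,2^{-(\nu+\gamma+1)|j-n|}\lesssim\varepsilon2^{n(\nu+\gamma)}. \tag{10}
$$
For $n=0$ this is $O(\varepsilon)$, which is negligible. It remains to bound the deterministic quantity $\Delta$.

*Step 2: One level.* Let $\beta>0$ and $a_j,t_j>0$ be such that $c_j2^{-js}\le a_j$ and $T_{j,i}\lesssim t_j2^{-i\beta}$ for $0\le i\le j$. Define $\iota_j\in\mathbb R$ and $M_j$ by
$$
M_j=a_j2^{\iota_jd/p}=t_j2^{-\iota_j\beta}.
$$
Put $\xi=\min(d/p,\beta)$. By (9),
$$
\|g_{j,i}\|_p\lesssim a_j,\qquad\|g_{j,i}\|_\infty\lesssim\min(a_j2^{id/p},t_j2^{-i\beta})\le M_j2^{-\xi|i-\iota_j|}. \tag{11}
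$$
With $\theta_\beta=\sigma/(\beta+d/p)$ we have
$$
a_j^{p/r}M_j^{1-p/r}=a_j2^{\iota_j\sigma}=a_j^{1-\theta_\beta}t_j^{\theta_\beta}.
$$
Use $\|g\|_r\le\|g\|_p^{p/r}\|g\|_\infty^{1-p/r}$ and sum over $i$. This gives the second of the following three bounds:
$$
\sum_{i=0}^j\|g_{j,i}\|_r\lesssim\min\big\{t_j,\ a_j^{1-\theta_\beta}t_j^{\theta_\beta},\ 2^{-j(s-\sigma)}\big\}. \tag{12}
$$
The first follows from $g_{j,i}\le2T_{j,i}$. The third follows from (9) and needs no condition on the thresholds.

*Step 3: The resonant case.* Let $w\in\{1,\log\ell,\ell\}$, $\eta=\varepsilon\sqrt w$ and $n=\lceil S^{-1}\log_2(1/\eta)\rceil$. Suppose that
$$
1+w_j\lesssim w\,(1+|j-n|). \tag{13}
$$
Choose $0<\beta<\gamma-d/2$ with $\theta_\beta<\rho$. Since $\sqrt{1+i}\lesssim2^{i(\gamma-d/2-\beta)}$ and $\eta\asymp2^{-nS}$, Step 2 applies with
$$
a_j=2^{-js},\qquad t_j=2^{-ns}\,2^{(j-n)(\nu+\gamma)}\sqrt{1+|j-n|}.
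$$
Use the first bound in (12) for $j\le n$ and the second for $j>n$. This yields
$$
\Delta\lesssim2^{-ns}+2^{-ns}\sum_{j>n}\sqrt{1+j-n}\;2^{(j-n)(S\theta_\beta-s)}\lesssim2^{-ns}\le\eta^\rho.
$$
Condition (13) holds with $w=1$ for the weights $w_j^{(n)}$, and in that case (10) is $O(\varepsilon^\rho)$. Since $n\lesssim\ell$, condition (13) also holds with $w=\ell$ for $w_j^{(0)}$, and with $w=\log\ell$ for the weights of Theorem 3(ii). This proves all upper bounds in the resonant case.

*Step 4: The sparse case.* Both sets of weights in Theorem 3 satisfy $w_j\lesssim1+j$. Put $\eta=\varepsilon\sqrt\ell$ and $n'=\lceil(S-D)^{-1}\log_2(1/\eta)\rceil$, so that $n'\asymp\ell$. By (12), the levels $j>n'$ contribute at most a multiple of $2^{-n'(s-\sigma)}\le\eta^{\rho'}$.

For $j\le n'$, Step 2 applies with $\beta=\gamma-d/2$ and $t_j=\eta2^{j(\nu+\gamma)}$. Then $\theta_\beta=\theta$. Take $a_j=2^{-js}$. Since $S\theta>s$, these levels contribute at most a multiple of
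$$
\sum_{j\le n'}\eta^\theta2^{j(S\theta-s)}\lesssim\eta^\theta2^{n'(S\theta-s)}\asymp2^{-n'(s-\sigma)}.
$$
Hence $\Delta\lesssim\eta^{\rho'}$.

*Step 5: The critical case with $r<\infty$.* Keep $\eta$, $n'$, $\beta$ and $t_j$ from Step 4. The levels $j>n'$ again contribute $O(\eta^\rho)$. Put $\zeta=Sd/(2rD)$ and
$$
\tilde c_j=2^{-\zeta j}+\sum_{h\le j}2^{-\zeta(j-h)}c_h,\qquad a_j=\tilde c_j2^{-js}.
$$
The sequence $(\tilde c_j)$ has bounded $q$-norm, and $\tilde c_{j+1}\ge2^{-\zeta}\tilde c_j$.

Let $\delta=d/(pD)$, so that $0<\delta<1$. Since $s=S\theta$, we have $S\delta-s=2\zeta$, and hence
$$
M_j=a_j^{1-\delta}t_j^\delta=\tilde c_j^{\,1-\delta}\eta^\delta2^{2\zeta j}.
$$
Thus $M_{j+1}\ge2^\zeta M_j$.

For $h\in\mathbb Z$ put $g_j^h=g_{j,\lfloor\iota_j\rfloor+h}$, read as zero if the second index lies outside $[0,j]$. Lemma B.4 and (11) give
$$
\Big\|\sum_{j\le n'}g_j^h\Big\|_r^r\lesssim2^{-\xi|h|(r-p)}\sum_{j\le n'}M_j^{r-p}a_j^p=2^{-\xi|h|(r-p)}\,\eta^{\theta r}\sum_{j\le n'}\tilde c_j^{\,(1-\theta)r}.
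$$
Take $r$-th roots, apply Hölder's inequality to the last sum, and sum over $h$. The result is
$$
\Delta\lesssim\eta^\theta\ell^{(1/r-(1-\theta)/q)_+}=\psi_\varepsilon.
$$

*Step 6: The critical case with $r=\infty$.* Here $\sigma=d/p$. Put $n'=\lceil(S-D)^{-1}\log_2(1/\varepsilon)\rceil$, and now define $\iota_j$ by $2^{\iota_jD}=\varepsilon2^{jS}\ell^{1/q}$. Since $s=S\theta$, the number
$$
\mu=2^{-js+\iota_j\sigma}=(\varepsilon\ell^{1/q})^\theta
$$
does not depend on $j$. We use the linear estimator $\sum_{(j,i)\in\mathcal K}Y_{j,i}$, where
$$
\mathcal K=\{(j,i):0\le i\le j\le n',\ i\ge\iota_j\}.
$$
By (9), its bias is at most a multiple of
$$
\mu\sum_{j\le n'}c_j+2^{-n'(s-\sigma)}\lesssim\mu\,\ell^{1-1/q}.
$$
Since $0\le\sum_{\mathcal K}\pi_{j,i}\le1$, Lemma B.1(iv) bounds its pointwise variance by a multiple of
$$
\sum_{\mathcal K}\tau_{j,i}^2\lesssim\sum_{j\le n'}\big(\varepsilon2^{j(\nu+\gamma)-\iota_j(D-\sigma)}\big)^2=(n'+1)\,\mu^2\ell^{-2/q}.
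$$
Its spectrum lies in $\Lambda_{n',n'}$. By (8) with $u=\max(v,n'+1)$, the stochastic error in sup-norm is also $O(\mu\ell^{1-1/q})$. Finally, $\mu\ell^{1-1/q}=\psi_\varepsilon$. ∎

### Proof of the lower bound in Theorem 2

Let $\Pi$ be a prior on trigonometric polynomials of bounded degree, and let $\mathbb P_\Pi$ be the corresponding mixture. With $f,\tilde f$ drawn independently from $\Pi$,
$$
X(\Pi):=\mathbb E_0\Big(\frac{d\mathbb P_\Pi}{d\mathbb P_0}\Big)^2=\mathbb E\exp\big(\varepsilon^{-2}\langle Kf,K\tilde f\rangle\big).
$$
For every event $E$, the Cauchy–Schwarz inequality gives
$$
\mathbb P_\Pi(E)^2\le X(\Pi)\,\mathbb P_0(E). \tag{14}
$$
Suppose that $\Pi$ is supported on $\{f\in B^s_{p,q}:\|f\|_r\ge a\}$, and take $E=\{\|\hat f\|_r\ge a/2\}$. The error is at least $a/2$ on $E$ when $f=0$, and on the complement of $E$ when $f\sim\Pi$. Hence $X(\Pi)\lesssim1$ implies $R_\varepsilon\gtrsim a$.

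Let $G_{j,i}$ be as in Lemma B.3, and put $F_{j,i}=\tau_{j,i}2^{-id}G_{j,i}$. That lemma gives
$$
2^{js}\|F_{j,i}\|_p\lesssim\varepsilon2^{jS-iD},\qquad\|F_{j,i}\|_r\asymp\tau_{j,i}2^{-id/r}. \tag{15}
$$
The Besov norm of $F_{j,i}$ is at most a multiple of $2^{js}\|F_{j,i}\|_p$, because its spectrum meets the supports of only boundedly many $\varphi_h$.

Let $f=tF_{j,i}(\cdot-U)$, where $U$ is uniform on $\mathbb T^d$. Then
$$
\varepsilon^{-2}\langle Kf,K\tilde f\rangle=Q(U-\tilde U),\qquad Q=\sum_k\varepsilon^{-2}|\lambda_kf_k|^2e_k.
$$
By Lemma B.3, $Q$ has $O(2^{id})$ nonzero coefficients, each of size $O(t^22^{-id})$, and it has no constant term. Thus
$$
\|Q\|_\infty\le Ct^2,\qquad\int Q=0,\qquad\int Q^2\le Ct^42^{-id}. \tag{16}
$$
The inequality $e^x\le1+x+x^2e^{|x|}$ now gives
$$
X(\Pi)\le1+Ct^4e^{Ct^2}2^{-id}. \tag{17}
$$
Below, $c>0$ is a sufficiently small constant on which $C$ does not depend.

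*The resonant case.* Take $i=0$, $t=c$, and $j$ with $\varepsilon2^{jS}\asymp1$. By (15), $f\in B^s_{p,q}$ and $\|f\|_r\asymp2^{-js}\asymp\varepsilon^\rho$. By (17), $X(\Pi)\lesssim1$.

*The sparse case.* Take $i=j$, $t=c\sqrt\ell$, and $j$ with $\varepsilon\sqrt\ell\,2^{j(S-D)}\asymp1$. For $i=j$, Lemma B.3 does not require $\alpha$ to be badly approximable. By (15), $f\in B^s_{p,q}$ and
$$
\|f\|_r\asymp2^{-j(s-\sigma)}\asymp(\varepsilon\sqrt\ell)^{\rho'}.
$$
Since $j\asymp\ell$, (17) is bounded for small $c$.

*The critical case.* Put $\eta=\varepsilon\sqrt\ell$ if $r<\infty$, and $\eta=\varepsilon$ if $r=\infty$. Define real numbers $n<n'$ by $2^{nS}=2^{n'(S-D)}=1/\eta$. Then $n'-n\asymp\ell$.

Choose a set $\mathcal J$ of $J$ integers in the middle third of $[n,n']$. Space them by a large constant, so that no support of a $\varphi_h$ meets the spectra belonging to two different levels of $\mathcal J$. Take $J=1$ if $r<\infty$ and $1/r\le(1-\theta)/q$, and $J\asymp\ell$ otherwise. Define
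$$
i_j=\big\lceil D^{-1}\log_2(\eta2^{jS}J^{1/q})\big\rceil,\qquad j\in\mathcal J.
$$
These integers are strictly increasing because $S>D$. They also satisfy
$$
\ell\lesssim\frac SD(j-n)\le i_j\le j-\frac{S-D}D(n'-j)+O(\log\ell)\le j.
$$

Let $t=c\eta/\varepsilon$ and
$$
f=t\sum_{j\in\mathcal J}F_{j,i_j}(\cdot-U_j).
$$
By (15), each term has Besov norm at most $CcJ^{-1/q}$, so that $f\in B^s_{p,q}$. Since $s=S\theta$ and $\sigma=D\theta$, we also have
$$
t\,\tau_{j,i_j}2^{-i_jd/r}=c\,\eta2^{jS-i_jD}\,2^{-js+i_j\sigma}\asymp a_0,\qquad a_0:=\eta^\theta J^{-(1-\theta)/q}. \tag{18}
$$

If $r<\infty$, take the $U_j$ independent and uniform. The spectra are disjoint, so $X(\Pi)$ is a product of $J$ factors bounded as in (17). As $t^2=c^2\ell$ and $i_j\gtrsim\ell$, the product is bounded for small $c$.

To bound $\|f\|_r$ from below, put
$$
g=\sum_{j\in\mathcal J}2^{-i_jd/r}G_{j,i_j}(\cdot-U_j).
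$$
Its $j$-th term has sup-norm $O(2^{i_jd/r'})$ and $L^1$-norm $O(2^{-i_jd/r})$. Lemma B.4 with exponents $1$ and $r'$ gives $\|g\|_{r'}\lesssim J^{1/r'}$. Orthogonality, Lemma B.3 and (18) give $\langle f,g\rangle\gtrsim Ja_0$. Hence
$$
\|f\|_r\gtrsim J^{1/r}a_0\asymp\psi_\varepsilon.
$$

If $r=\infty$, take all $U_j$ equal to one uniform variable $U$. Now $t=c$, and $Q$ is a sum of $J$ orthogonal functions, each satisfying (16). Therefore
$$
X(\Pi)\le1+CJe^{Cc^2J}\,2^{-d\min_ji_j},
$$
which is bounded for small $c$. By Lemma B.3 and (18),
$$
\|f\|_\infty\ge f(U)\gtrsim Ja_0\asymp\psi_\varepsilon.\qquad∎
$$

### Proof of Corollary 1

Apply Theorem 2 with $\omega>\omega_0$ close to $\omega_0$. Sparse parameters remain sparse, and $\rho'$ does not depend on $\omega$. This proves (i). In the other cases, the exponent of $\varepsilon$ in $\psi_\varepsilon$ tends to $\rho$ as $\omega\downarrow\omega_0$. This gives the upper bound in (ii).

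For the lower bounds, take the point prior at $f=c|k|^{-s}\cos(2\pi k\cdot x)$ with $k\in\Gamma$. By (14), $R_\varepsilon\gtrsim|k|^{-s}$ whenever
$$
|k|^{-s-\nu}\|k\cdot\alpha\|_{\mathbb T}^\kappa\le\varepsilon.
$$
If $\omega_0=d$, Lemma B.2 supplies $k\in\Gamma$ of every large order of magnitude with $\|k\cdot\alpha\|_{\mathbb T}\le|k|^{-d+o(1)}$. If $d=1$ and $\omega_0>1$, the definition of $\omega_0$ supplies a sequence of $k$ with $\|k\alpha\|_{\mathbb T}\le|k|^{-\omega_0+o(1)}$. We may change their signs so that they lie in $\Gamma$. Both lower bounds follow. ∎

### Proof of Theorem 4

(i) Put $\eta=\varepsilon\sqrt\ell$, choose $j$ with $\eta2^{jS}\asymp1$, and let $f=c\sqrt\ell\,F_{j,0}$. By (15), $f\in B^s_{p,q}$ and $a:=\|f\|_r\asymp\eta^\rho$. By (16), the point prior at $f$ has $X\le\varepsilon^{-Cc^2}$.

For $E=\{\|\hat f\|_r\ge a/2\}$, Markov's inequality gives $\mathbb P_0(E)\lesssim\varepsilon^{b-\rho}$. Choose $c$ with $Cc^2<b-\rho$. Then (14) shows that $\mathbb P_f(E)\to0$, so the risk at $f$ is at least $(1-o(1))a/2$.

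(ii) Put $\eta=\varepsilon\sqrt{\log\ell}$, and define $s(j)$ by $\eta2^{j(s(j)+\nu+\gamma)}=1$. There are $J\asymp\ell$ levels $j$ with $s(j)\in[s_1,s_2]$ for which the functions
$$
f^{(j)}=c\sqrt{\log\ell}\,F_{j,0}
$$
have disjoint spectra. By (15), for small $c$ we have $f^{(j)}\in B^{s(j)}_{p,q}$, and $\|f^{(j)}\|_r\ge2c_1\eta^{\rho(s(j))}$ for some $c_1>0$.

The uniform prior on these functions satisfies $X(\Pi)\le1+\ell^{Cc^2}/J$, which tends to $1$ for small $c$. Thus the total variation distance between $\mathbb P_\Pi$ and $\mathbb P_0$ tends to zero.

Let $E=\{\|\hat f\|_r\ge c_1\eta^{\rho(s_2)}\}$. On $E$, the estimator misses the stated accuracy at $f=0$ with $s=s_2$. Off $E$, it misses it at every $f^{(j)}$ with $s=s(j)$, because $\rho(s(j))\le\rho(s_2)$. Since $\mathbb P_0(E)+\mathbb P_\Pi(E^c)\to1$, the claim follows. ∎

### Proof of Theorem 5

The conditions $s/S<1-p/r=\sigma p/d$ and $\sigma<s$ imply $S>d/p$.

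The dyadic dilates of the spectra of the Meyer wavelets cover $\mathbb R^d\setminus\{0\}$. Hence there are a mother wavelet $\Psi$ and a ball $O\subset\Gamma$, bounded away from the origin, on which the Fourier transform $|\hat\Psi|$ is bounded below. The periodized wavelet
$$
\Psi^{(j)}=2^{-jd/2}\sum_k\hat\Psi(2^{-j}k)e_k
$$
satisfies $\|\Psi^{(j)}\|_u\lesssim2^{jd(1/2-1/u)}$ for $1\le u\le\infty$.

By Lemma B.2, some $k\in2^jO$ has $|\lambda_k|\lesssim2^{-j(\nu+\gamma)}$. The empirical coefficient of $\Psi^{(j)}$ is therefore Gaussian with mean $\langle f,\Psi^{(j)}\rangle$ and standard deviation at least a multiple of $\varepsilon2^{j(\nu+\gamma-d/2)}$.

Choose $j$ with $\varepsilon2^{j(S-d/p)}\asymp1$, and compare $f=0$ with $f=a\Psi^{(j)}$, where $a=c2^{-j(s+d/2-d/p)}$. Both functions lie in $B^s_{p,q}$, and $a$ is at most a multiple of the standard deviation above. By (14), applied to the empirical coefficient alone, any function of it has mean absolute error $\gtrsim a$ under one of the two hypotheses. By Hölder's inequality, the $L^r$-risk is at least a multiple of
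$$
a/\|\Psi^{(j)}\|_{r'}\gtrsim2^{-j(s-\sigma)}\asymp\varepsilon^{\rho_W}.
$$

Finally, $\rho_W<\rho$ is equivalent to $\rho<1-p/r$. In the sparse case we also have $\rho_W<\rho'$, because $d/p<D$. ∎

## Appendix B. Technical results

Write $V_{j,m}=\sum_k\Phi_j(k)H_m(k)e_k$. For $m\le j$, its spectrum lies in $\Lambda_{j,j-m}$.

**Lemma B.1.** *Under Assumptions 1 and 2, the following hold with constants independent of $i,j,m$ and $u$.*

(i) *$\|H_m[F]\|_u\lesssim\|F\|_u$ and $\|\Phi_j[F]\|_u\lesssim\|F\|_u$ for $1\le u\le\infty$. Moreover, $\|V_{j,m}\|_1\lesssim1$.*

(ii) *$\#\Lambda_{j,i}\lesssim2^{id}$.*

(iii) *If $F$ has spectrum in $\Lambda_{j,i}$, then $\|F\|_\infty\lesssim2^{id/u}\|F\|_u$ for $1\le u\le\infty$.*

(iv) *$\varepsilon^2\sum_{k:\,\pi_{j,i}(k)\ne0}|\lambda_k|^{-2}\lesssim\tau_{j,i}^2$.*

*Proof.* (i) For $m\ge1$ put $\delta=2^{-m\omega}\le1/2$. Poisson summation gives
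$$
\chi(\|t\|_{\mathbb T}/\delta)=\sum_{n\in\mathbb Z}\chi\big((t+n)/\delta\big)=\sum_{n\in\mathbb Z}\delta\hat\chi(\delta n)e^{2\pi\mathrm int}.
$$
Hence
$$
H_m[F](x)=\sum_n\delta\hat\chi(\delta n)F(x+n\alpha).
$$
The absolute sum of these weights is bounded uniformly in $\delta$, because $\hat\chi$ is a Schwartz function.

The kernel $V_{j,0}$ of $\Phi_j$ is the periodization of an $L^1$-normalized dilate of a fixed Schwartz function. So $\|V_{j,0}\|_1\lesssim1$. Since $V_{j,m}=H_m[V_{j,0}]$, the remaining claims follow.

(ii) Distinct $k,k'\in\Lambda_{j,i}$ satisfy $\|(k-k')\cdot\alpha\|_{\mathbb T}\le2\cdot2^{-(j-i)\omega}$. By Assumption 2, $|k-k'|\gtrsim2^{j-i}$. A ball of radius $2^j$ contains $O(2^{id})$ points with this separation.

(iii) The Fourier coefficients of $V=V_{j+1,(j-i-1)_+}$ equal $1$ on $\Lambda_{j,i}$, so $F=V*F$. By (i) and (ii), $\|V\|_1\lesssim1$ and $\|V\|_\infty\lesssim2^{id}$. Therefore $\|V\|_{u'}\lesssim2^{id/u}$, and Hölder's inequality gives the claim.

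(iv) For $j=0$, only $k=0$ occurs. Let $j\ge1$ and $\pi_{j,i}(k)\ne0$. Then $0<|k|\le2^j$ and
$$
\|k\cdot\alpha\|_{\mathbb T}\gtrsim2^{-(j-i)\omega}.
$$
This follows from the definition of $\pi_{j,i}$ if $i\ge1$, and from Assumption 2 if $i=0$. Thus $|\lambda_k|\gtrsim2^{-j\nu-(j-i)\gamma}$, and (ii) completes the proof. ∎

**Lemma B.2.** *Let $O\subset\mathbb R^d$ be an open ball, and let Assumption 2 hold. Put $\zeta=d(\omega-d)/(\omega+1)$. For every sufficiently large $M$ there is $k\in MO\cap\mathbb Z^d$ with*
$$
\|k\cdot\alpha\|_{\mathbb T}\lesssim M^{-(d-\zeta)/(1+\zeta)}.
$$
*In particular, the bound is $M^{-d}$ if $\alpha$ is badly approximable.*

*Proof.* For $N\ge1$, the lattice
$$
\{(k/N,\ N^d(k\cdot\alpha-n)):k\in\mathbb Z^d,\ n\in\mathbb Z\}\subset\mathbb R^{d+1}
$$
has covolume one. A nonzero lattice vector of length $t<1$ has $k\ne0$, $|k|\le tN$ and $\|k\cdot\alpha\|_{\mathbb T}\le tN^{-d}$. Assumption 2 then gives $t\gtrsim N^{-\zeta/d}$.

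By Minkowski's second theorem [3], the product of the $d+1$ successive minima of a lattice of covolume one is bounded by a constant depending only on $d$. The largest of them is therefore $O(N^\zeta)$. It follows that every point of $\mathbb R^{d+1}$ lies within $CN^\zeta$ of the lattice.

Apply this to $(Mx_0/N,0)$, where $x_0$ is the centre of $O$. We obtain $k$ with
$$
|k-Mx_0|\le CN^{1+\zeta},\qquad\|k\cdot\alpha\|_{\mathbb T}\le CN^{\zeta-d}.
$$
Now choose $N$ so that $CN^{1+\zeta}$ is half the radius of $MO$. ∎

**Lemma B.3.** *Let Assumptions 1 and 2 hold, and let $j$ be large. Suppose that $i=j$, or that $\alpha$ is badly approximable and $0\le i\le j$. Then there is a real trigonometric polynomial $G_{j,i}$ with the following properties.*

(i) *Its Fourier coefficients lie in $[0,1]$, and $O(2^{id})$ of them are nonzero.*

(ii) *On its spectrum, $2^j\le|k|\lesssim2^j$ and $|\lambda_k|\lesssim2^{-j\nu-(j-i)\gamma}$.*

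(iii) *$G_{j,i}(0)\asymp2^{id}$, and $\|G_{j,i}\|_u\asymp2^{id(1-1/u)}$ for $1\le u\le\infty$.*

*Proof.* Fix a ball $O$ whose 1-neighbourhood lies in $\Gamma\cap\{|x|>1\}$. Choose $k^{(j)}\in2^jO\cap\mathbb Z^d$. If $\alpha$ is badly approximable, use Lemma B.2 to arrange that $\|k^{(j)}\cdot\alpha\|_{\mathbb T}\lesssim2^{-jd}$. Put
$$
G_{j,i}=\operatorname{Re}\big(e_{k^{(j)}}V_{j,j-i}\big).
$$
Its spectrum lies in $\pm(k^{(j)}+\Lambda_{j,i})$. So (i) follows from Lemma B.1(ii), and (ii) follows from the reverse inequality in Assumption 1.

Next we show that $V_{j,j-i}$ has $\gtrsim2^{id}$ coefficients equal to $1$. This is clear if $i=j$. Otherwise $\omega=d$. By the pigeonhole principle, some arc of length $2^{-(j-i)d-1}$ contains $k\cdot\alpha\bmod1$ for $\gtrsim2^{id}$ of the points $|k|\le2^{j-2}$. Subtracting one of these points from all of them gives the required frequencies.

Consequently $G_{j,i}(0)\gtrsim2^{id}$ and $\|G_{j,i}\|_2^2\gtrsim2^{id}$. Interpolating between $\|G_{j,i}\|_1\lesssim1$ and $\|G_{j,i}\|_\infty\lesssim2^{id}$ gives the upper bounds in (iii). The lower bounds follow from $\|G\|_u\ge\|G\|_2^2/\|G\|_{u'}$. ∎

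The last lemma is a standard estimate from real interpolation [1]. We include its short proof.

**Lemma B.4.** *Let $1\le p<r<\infty$ and $\zeta>0$. Suppose that $|g_n|\le M_n$ and $M_{n+1}\ge2^\zeta M_n>0$ for $n=0,\dots,N$. Then*
$$
\Big\|\sum_ng_n\Big\|_r^r\le C(p,r,\zeta)\sum_nM_n^{r-p}\|g_n\|_p^p.
$$

*Proof.* Fix $x$, and define $y\ge0$ by $y^r=\sum_nM_n^{r-p}|g_n(x)|^p$. The terms with $M_n\le y$ contribute $O(y)$ to $\sum_n|g_n(x)|$, by the geometric growth of $M_n$. The other terms satisfy
$$
|g_n(x)|\le y\,(y/M_n)^{(r-p)/p},
$$
so they also contribute $O(y)$. Raise to the power $r$ and integrate over $x$. ∎

## References

[1] Bergh, J. and Löfström, J. (1976). *Interpolation Spaces: An Introduction.* Springer.

[2] Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24**.

[3] Cassels, J. W. S. (1959). *An Introduction to the Geometry of Numbers.* Springer.

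[4] De Canditiis, D. and Pensky, M. (2006). Simultaneous wavelet deconvolution in periodic setting. *Scand. J. Statist.* **33**.

[5] Donoho, D. L. (1995). Nonlinear solution of linear inverse problems by wavelet–vaguelette decomposition. *Appl. Comput. Harmon. Anal.* **2**.

[6] Donoho, D. L., Johnstone, I. M., Kerkyacharian, G. and Picard, D. (1996). Density estimation by wavelet thresholding. *Ann. Statist.* **24**.

[7] Donoho, D. L. and Raimondo, M. (2005). A fast wavelet algorithm for image deblurring. *ANZIAM J.* **46**, C29–C46.

[8] Dümbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* **29**.

[9] Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer.

[10] Johnstone, I. M., Kerkyacharian, G., Picard, D. and Raimondo, M. (2004). Wavelet deconvolution in a periodic setting (with discussion). *J. R. Stat. Soc. Ser. B* **66**, 547–573.

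[11] Johnstone, I. M. and Raimondo, M. (2004). Periodic boxcar deconvolution and Diophantine approximation. *Ann. Statist.* **32**, 1781–1804.

[12] Kalifa, J. and Mallat, S. (2003). Thresholding estimators for linear inverse problems and deconvolutions. *Ann. Statist.* **31**.

[13] Kerkyacharian, G., Picard, D. and Raimondo, M. (2007). Adaptive boxcar deconvolution on full Lebesgue measure sets. *Statist. Sinica* **17**, 317–340.

[14] Kulik, R., Sapatinas, T. and Wishart, J. R. (2013). Multichannel deconvolution with long range dependence: Upper bounds on the $L^p$-risk $(1\le p<\infty)$. arXiv:1308.1195.

[15] Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35**.

[16] Neelamani, R., Choi, H. and Baraniuk, R. (2004). ForWaRD: Fourier-wavelet regularized deconvolution for ill-conditioned systems. *IEEE Trans. Signal Process.* **52**.

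[17] Pensky, M. and Sapatinas, T. (2011). Multichannel boxcar deconvolution with growing number of channels. arXiv:1102.2298.

[18] Schmidt-Hieber, J., Munk, A. and Dümbgen, L. (2013). Multiscale methods for shape constraints in deconvolution: Confidence statements for qualitative features. *Ann. Statist.* **41**.

[19] Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. *Ann. Statist.* **24**.

[20] Tao, T. and Vu, V. (2006). *Additive Combinatorics.* Cambridge University Press.
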